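\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Approximating determinants along the full residual system]{Approximating Fuglede--Kadison determinants along the full residual system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Mah}{\mathbb M}
\newcommand*{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\begin{abstract}
L\"uck's determinant approximation conjecture fails along certain chains in the Heisenberg group. We decide whether it survives as a formula for the upper limit over all finite quotients. It does for the Heisenberg group and for all virtually polycyclic groups of Hirsch length at most three. As an application, periodic points compute the entropy of every principal algebraic action of the Heisenberg group. In general the formula is false, even for invertible operators.
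\end{abstract}

\maketitle

\section{Introduction}

\noindent Let \(G\) be a countable residually finite group and let \(A\) be a matrix over \(\Q G\). Every finite index normal subgroup \(N\) of \(G\) gives a reduced matrix \(A_N\) over \(\Q(G/N)\). These subgroups form the \emph{full residual system} \(F\), so the Fuglede--Kadison determinants \(\Det A_N\) form a net. Kammeyer recently showed that for the Heisenberg group they need not converge to \(\Det A\) along a given chain with trivial intersection \cite{Kam26}. We show that the net as a whole still determines \(\Det A\).

\begin{theorem} \label{thm:positive}
Suppose \(G\) is virtually polycyclic of Hirsch length at most three and let \(A \in M(r,s;\Q G)\). Then
\[ \Det A = \limsup_{N \in F} \Det A_N. \]
\end{theorem}

\noindent This covers the fundamental groups of all closed Nil and Sol \(3\)-manifolds. We also construct a finitely generated group for which the formula is wrong, so that no choice of chain can repair the conjecture.

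\subsection{The definition of the determinants}
Right multiplication with \(AA^*\) is a positive operator on \((\ell^2 G)^r\). Let \(\nu_A\) be the compactly supported measure on \([0,\infty)\) with \(\int \lambda^{2k} \dd\nu_A = \tr_{\mathcal N(G)} (AA^*)^k\) for all \(k \ge 0\). The \emph{Fuglede--Kadison determinant} of \(A\) is given by
\[ \log \Det A = \int_{(0,\infty)} \log \lambda \dd\nu_A(\lambda). \]
For a finite group \(G\), it is the \(|G|\)-th root of the product of the positive singular values of \(A\) in the regular representation. The upper limit over \(F\) means \(\inf_{N \in F} \sup_{N' \in F,\, N' \subset N}\).

\subsection{Approximating determinants by upper limits}
The determinant approximation conjecture \cite[Question~13.52]{Lueck} predicted that \(\Det A_{N_i} \to \Det A\) for every \emph{residual chain}, meaning every descending sequence \((N_i)\) in \(F\) with trivial intersection. It holds for virtually cyclic groups \cite{Schmidt}. The counterexample in \cite{Kam26} uses the congruence subgroups of level \(3^i\) in the Heisenberg group. It leaves the following weaker form open.

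\begin{question} \label{question}
Do we have \(\Det A = \limsup_{N \in F} \Det A_N\) for all finitely generated residually finite groups \(G\) and all \(A \in M(r,s;\Q G)\)?
\end{question}

\noindent Upper limits are the customary form of such statements. Lind, Schmidt and Ward use them in their periodic point formula for \(\Z^d\) \cite{LSW}. So does L\^e in his theorem on torsion in abelian coverings \cite{Le14} and in his conjecture on torsion and hyperbolic volume \cite[Conjecture~1]{Le18}. In \cite{Kam17} Kammeyer asks the analogous question for Novikov--Shubin numbers and answers it for virtually cyclic groups.

We take our strategy from that paper. To bound an upper limit over \(F\) from below, one needs only a sequence of well chosen multiples \(m\) of any given integer. One may therefore choose \(m\) so that the \(m\)-th roots of unity are favorably placed. For the Heisenberg group we select the order of the center by Kammeyer's application of Kronecker's theorem. For Sol lattices we select \(m\) so that the monodromy has logarithmically small order modulo \(m\).

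\begin{corollary} \label{cor:chain}
A group as in Theorem~\ref{thm:positive} has a residual chain, cofinal in \(F\), along which determinant approximation holds for all matrices over \(\Q G\).
\end{corollary}

\noindent The method also applies in dynamics. An element \(f \in \Z G\) defines the \emph{principal algebraic action} \(\alpha_f\) of \(G\) on the Pontryagin dual of \(\Z G/\Z G f\). Let \(P_N(f)\) be the number of connected components of the group of \(N\)-fixed points.

\begin{theorem} \label{thm:periodic}
Let \(H\) be the discrete Heisenberg group and let \(f \in \Z H\) be nonzero. Then the entropy of \(\alpha_f\) is
\[ h(\alpha_f) = \limsup_{N \in F} \frac{\log P_N(f)}{[H:N]}. \]
\end{theorem}

\noindent For expansive actions this is due to Deninger and Schmidt \cite{DS}, who even obtain a limit. Theorem~\ref{thm:periodic} needs no expansiveness. See \cite{LS} for a survey of these actions.

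\subsection{The role of the spectral gap}
Determinant approximation holds along every residual chain if \(f \in \Z G\) is invertible in \(\ell^1 G\) \cite{DS} or in the full group \(C^*\)-algebra \cite[Theorem~7.3]{KL}. As noted in \cite[Section~1.2]{Kam26}, these results do not cover the case that \(f\) is merely invertible on \(\ell^2 G\). We show that this hypothesis does not suffice. For group elements \(u,v,t\) set
\begin{equation} \label{eq:f}
f = 1 - 6\,t\,(4 - u - u^{-1} - v - v^{-1}).
\end{equation}

\begin{theorem} \label{thm:negative}
Let \(\varepsilon > 0\).
\begin{enumerate}[(a)]
\item \label{item:all} There is a finitely generated residually finite group \(G\) with elements \(u,v,t\) such that \(\Det f_N \le 1+\varepsilon\) for every \(N \in F\).
\item \label{item:free} The free group \(G\) on \(u,v,t\) has a residual chain \((N_i)\) such that \(\Det f_{N_i} \le 1+\varepsilon\) for every \(i\).
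\end{enumerate}
In both cases \(f\) is invertible on \(\ell^2 G\) and \(\Det f > 2\).
\end{theorem}

\noindent Part~\eqref{item:all} answers Question~\ref{question} in the negative. We do not obtain a finitely presented group in this part. Nor do we decide Question~\ref{question} for free groups, for hyperbolic \(3\)-manifold groups or for general polycyclic groups.

\subsection{Outline and organization of the paper}
Section~\ref{sec:prelim} collects what we need on spectral measures, roots of unity and matrix products. In Section~\ref{sec:single} we treat a single element of the group ring of \(\Z^2 \rtimes \Z\). We bound its determinant by Lyapunov exponents and recover these from virtually abelian quotients. Section~\ref{sec:matrix} passes to matrices. Section~\ref{sec:virtual} descends to finite quotients and proves Theorem~\ref{thm:positive}, Corollary~\ref{cor:chain} and Theorem~\ref{thm:periodic}. Section~\ref{sec:negative} proves Theorem~\ref{thm:negative} and can be read independently.

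\section{Preliminaries} \label{sec:prelim}

\subsection{Spectral measures}
We use the following standard facts, see \cite[Chapters~3 and~13]{Lueck} and \cite[Chapter~5]{KamBook}.

\begin{enumerate}[(F1)]
\item The measure \(\nu_A\) does not change if \(G\) is replaced by an overgroup.
\item If \(H \le G\) has finite index, then \(A\) restricts to a matrix over \(\Q H\) with measure \([G:H]\,\nu_A\). Restriction commutes with reduction modulo normal subgroups of \(G\) contained in \(H\).
\item Let \((N_i)\) be normal subgroups, not necessarily of finite index, such that each \(g \ne 1\) lies in only finitely many of them. Then the measures \(\nu_{A_{N_i}}\) have uniformly bounded support and converge weakly to \(\nu_A\).
\item Along a residual chain we have \(\nu_{A_{N_i}}(\{0\}) \to \nu_A(\{0\})\) and \(\limsup_i \Det A_{N_i} \le \Det A\). If \(A\) has entries in \(\Z G\), then \(\Det A \ge 1\).
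\end{enumerate}

\noindent Every cofinal subset of \(F\) contains a residual chain, so (F4) also holds along the net \(F\). In particular, only ``\(\le\)'' needs proof in Theorem~\ref{thm:positive}. By the convergence of the kernel dimensions we may clear denominators. From now on all matrices have entries in \(\Z G\).

\subsection{Some facts on roots of unity}
Let \(\Omega_m \subset S^1\) be the group of \(m\)-th roots of unity. Compact groups carry their probability Haar measure. The logarithmic Mahler measure of a nonzero Laurent polynomial \(g\) is \(\Mah(g) = \int \log |g|\). It is nonnegative if \(g\) has integer coefficients.

Kammeyer deduces the following from Kronecker's theorem.

\begin{proposition}[{\cite[Section~3.2]{Kam17}}] \label{prop:polygon}
Given finitely many points on \(S^1\), there is \(0<R<\frac12\) such that every positive integer has infinitely many positive multiples \(m\) with the following property. The distance from any of the points to any element of \(\Omega_m\) is either zero or at least \(2\sin(R\pi/m)\).
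\end{proposition}

\noindent Let \(g\) be a nonzero Laurent polynomial in \(n\) variables. We call a sequence \(m_i \to \infty\) \emph{admissible} for \(g\) if
\[ \lim_{\delta \to 0^+} \limsup_{i \to \infty} \frac{1}{m_i^n} \sum_{\zeta \in \Omega_{m_i}^n,\ g(\zeta) \ne 0} \log^+ \frac{\delta}{|g(\zeta)|} = 0. \]
In that case the corresponding averages of \(\log |g|\) tend to \(\Mah(g)\). This follows from the identity
\begin{equation} \label{eq:truncate}
\log \lambda = \log \max\{\lambda,\delta\} - \log^+(\delta/\lambda),
\end{equation}
because \(g\) has only \(O(m^{n-1})\) zeros in \(\Omega_m^n\).

\begin{lemma} \label{lem:admissible}
For \(n=1\) there is an admissible sequence with \(i! \mid m_i\).
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:polygon} to the zeros of \(g\) on \(S^1\). On either half circle starting at a zero \(z\), the \(j\)-th element of \(\Omega_m \setminus \{z\}\) has distance at least \(4Rj/m\) from \(z\). Hence
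\[ \frac1m \sum_{\zeta \ne z} \log^+ \frac{\delta'}{|\zeta - z|} \le 2\int_0^\infty \log^+ \frac{\delta'}{4Rx} \dd x = \frac{\delta'}{2R}. \]
Now \(\log^+(\delta/|g(\zeta)|)\) is at most a constant times \(\sum_z \log^+(\delta'/|\zeta - z|)\), where \(\delta' \to 0\) as \(\delta \to 0\).
\end{proof}

\noindent In several variables we use the following theorem.

\begin{theorem}[Dimitrov \cite{Dim}] \label{thm:dimitrov}
Let \(g\) be a nonzero Laurent polynomial in \(n\) variables with integer coefficients. Then
\[ \lim_{m \to \infty} \frac{1}{m^n} \sum_{\zeta \in \Omega_m^n,\ g(\zeta) \ne 0} \log |g(\zeta)| = \Mah(g). \]
\end{theorem}

\noindent By \eqref{eq:truncate}, every sequence \(m_i \to \infty\) is then admissible for \(g\). Exact zeros will be handled by integrality.

\begin{lemma} \label{lem:integral}
Let \(P\) be a square matrix of complex Laurent polynomials in \(n \ge 0\) variables which is positive semidefinite on \((S^1)^n\). Suppose the coefficients of its characteristic polynomial are integer Laurent polynomials. Then the logarithm of the product of the positive eigenvalues of \(P\) has nonnegative integral over \((S^1)^n\).
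\end{lemma}

\begin{proof}
Almost everywhere the product is the absolute value of the lowest nonzero coefficient of the characteristic polynomial.
\end{proof}

\subsection{Products of matrices}
Given a transformation \(T\) and a matrix valued function \(B\), we write \(B^{(k)}(x) = B(T^{k-1}x) \cdots B(Tx)B(x)\). The next result extends a theorem of Bourgain and Jitomirskaya \cite{BJ}.

\begin{theorem}[Avila--Jitomirskaya--Sadel \cite{AJS}] \label{thm:ajs}
Let \(T\) be the rotation of \(S^1\) by \(\omega \in S^1\) and let \(B \colon S^1 \to M(n,n;\C)\) be real analytic, with no assumption on invertibility. Then
\[ \lim_{k \to \infty} \frac1k \int_{S^1} \log \|B^{(k)}(y)\| \dd y \in [-\infty,\infty) \]
is jointly continuous in \((\omega,B)\), for the analytic topology, at every pair for which \(\omega\) is not a root of unity.
\end{theorem}

\noindent We also need a simple form of the avalanche principle of Goldstein and Schlag \cite{GS}. Here \(\sigma_2\) denotes the second singular value, which is zero for a \((1 \times 1)\)-matrix.

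\begin{lemma} \label{lem:avalanche}
Let \(0<\eta \le 1\) and let \(M_0, M_1, \ldots\) be nonzero square matrices with
\[ \sigma_2(M_i) \le \tfrac{\eta^2}{16} \|M_i\| \quad \text{and} \quad \|M_{i+1}M_i\| \ge \eta \|M_{i+1}\| \|M_i\|. \]
Then \(\|M_{n-1} \cdots M_0\| \ge (\eta/4)^n \prod_{i<n} \|M_i\|\) for all \(n\).
\end{lemma}

\begin{proof}
We may assume \(\|M_i\|=1\). Set \(\delta = \eta^2/16\). The singular value decomposition gives unit vectors \(p_i, q_i\) with \(M_i = p_i q_i^* + E_i\), where \(\|E_i\| \le \delta\) and \(p_i^*E_i = 0\). The second hypothesis implies \(|q_{i+1}^* p_i| \ge \eta - 2\delta \ge 7\eta/8\).

Let \(\xi\) be a unit vector with \(s = |q_i^*\xi| \ge \eta/4\). Then \(\|M_i\xi\| \ge s\) and \(\delta \le \eta s/4\), so
\[ \frac{|q_{i+1}^* M_i \xi|}{\|M_i\xi\|} \ge \frac{7\eta s/8 - \delta}{s+\delta} \ge \frac{\eta}{2}. \]
The lemma follows by induction, starting from \(\xi = q_0\).
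\end{proof}

\section{The case of a single group ring element} \label{sec:single}

\noindent In this section and the next, \(H = \Z^2 \rtimes_\varphi \langle t \rangle\), where \(\varphi \in \SL_2(\Z)\) is different from the identity and has trace \(\tau \ge 2\). We speak of the \emph{Nil case} if \(\tau = 2\) and of the \emph{Sol case} if \(\tau > 2\).

We view \(b \in \Z[\Z^2]\) as a function on the dual torus \(X = S^1 \times S^1\) with Haar measure \(\mu\). Then \(tbt^{-1} = b \circ T\) for an automorphism \(T\) of \(X\). Each \(x \in X\) defines a representation on sequences \(\xi \colon \Z \to \C\) by
\[ (\pi_x(b)\xi)(j) = b(T^jx)\,\xi(j), \qquad (\pi_x(t)\xi)(j) = \xi(j+1). \]
The von Neumann trace of \(a \in \Z H\) is \(\int \langle \pi_x(a)\delta_0, \delta_0 \rangle \dd\mu(x)\).

\subsection{The choice of quotients} \label{sub:quotients}
In the Nil case we choose a basis \(w,y\) of \(\Z^2\) such that \(T(w,y) = (w,w^ny)\) with \(n \ne 0\). Then \(w\) generates the center of \(H\). For \(m \ge 1\) we set
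\[ N_m = \langle w^m \rangle, \qquad X_m = \Omega_m \times S^1, \qquad L = m. \]

In the Sol case we define integers by \(q_0 = 0\), \(q_1 = 1\) and \(q_{l+1} = \tau q_l - q_{l-1}\). The Cayley--Hamilton theorem gives \(\varphi^l - \varphi^{-l} = q_l(\varphi - \varphi^{-1})\), so \(\varphi^{2l} \equiv 1\) modulo \(q_l\). For \(m = q_l\) we set
\[ N_m = m\Z^2, \qquad X_m = \Omega_m^2, \qquad L = 2l. \]
If \(\kappa > 1\) is the larger eigenvalue of \(\varphi\), then
\begin{equation} \label{eq:fine}
m \ge \kappa^{L/2-1}.
\end{equation}
The recursion is reversible, hence purely periodic modulo any integer. So every positive integer divides \(q_{i!}\) for all large \(i\).

In both cases \(N_m\) is characteristic in \(H\), the quotient \(H/N_m\) is virtually abelian, and \(T^L\) is the identity on \(X_m\). Let \(\mu_m\) be the Haar measure of \(X_m\). For \(x \in X_m\) and \(z \in S^1\), let \(\pi_{x,z}\) be the restriction of \(\pi_x\) to the \(L\)-dimensional space of sequences with \(\xi(j+L) = z\xi(j)\). This is a unitary representation of \(H/N_m\). Evaluating on group elements shows that the trace of \(H/N_m\) is
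\begin{equation} \label{eq:trace}
\int_{X_m} \int_{S^1} \frac1L \tr \pi_{x,z}(\,\cdot\,) \dd z \dd\mu_m(x).
\end{equation}

A nonzero \(c \in \Z[\Z^2]\) determines a \(T\)-invariant \emph{exceptional set} \(Z_m \subset X_m\). In the Nil case it consists of those \((w,y)\) for which the leading coefficient of \(c\) with respect to \(y\) vanishes at \(w\). In the Sol case it is the union of the orbits that contain a zero of \(c\). Its measure is \(O(1/m)\) or \(O(L/m)\), respectively, so \(\mu_m(Z_m) \to 0\). We set \(Y_m = X_m \setminus Z_m\). Almost every orbit in \(Y_m\) avoids the zeros of \(c\).

Now let \(a \in \Z H\) be nonzero. After multiplying by a power of \(t\) we have
\[ a = a_0 + a_1t + \cdots + a_dt^d, \qquad a_j \in \Z[\Z^2], \quad a_0a_d \ne 0. \]
From now on, \(m\) runs through a sequence \((m_i)\) chosen as follows. In the Nil case, let \(g(w)\) be the leading coefficient of \(a_d\) with respect to \(y\) and take the sequence from Lemma~\ref{lem:admissible}. In the Sol case, take \(m_i = q_{i!}\). In either case, every finite index normal subgroup of \(H\) contains \(N_{m_i}\) for large \(i\). For \(x \in X_m\) we set
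\[ D(x) = \frac1L \int_{S^1} \log |\det \pi_{x,z}(a)| \dd z. \]

\begin{proposition} \label{prop:single}
Let \(Y_m\) be defined by a nonzero multiple \(c\) of \(a_d\). Then along the chosen sequence we have
\[ \liminf_m \int_{Y_m} D \dd\mu_m \ge \log \Det a. \]
\end{proposition}

\noindent The proof takes up the rest of the section.

\subsection{Lyapunov exponents}
Let \(C(x)\) be the companion matrix which maps \((\xi(0), \ldots, \xi(d-1))\) to \((\xi(1), \ldots, \xi(d))\) for solutions of \(\pi_x(a)\xi = 0\). Its last row has entries \(-a_j(x)/a_d(x)\). The functions \(\log^+\|C^{\pm1}\|\) are integrable, so Oseledets' theorem provides exponents \(\lambda_1(x) \ge \cdots \ge \lambda_d(x)\) for \(\mu\)-almost all \(x\). If \(d=0\), there are none.

The relation between determinants and Lyapunov exponents is due to Deninger \cite{Den}. We prove the inequality that we need.

\begin{lemma} \label{lem:upper}
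We have \(\nu_a(\{0\}) = 0\) and
\[ \log \Det a \le \int_X \Big( \log |a_d| + \sum_j \lambda_j^+ \Big) \dd\mu. \]
\end{lemma}

\begin{proof}
For almost all \(x\) the kernel of \(\pi_x(a^*)\) has dimension at most \(d\). Each of the infinitely many diagonal entries of the kernel projection in \(\ell^2\Z\) has integral \(\nu_a(\{0\})\). So this number is zero.

Let \(S_k(x)\) be the \((k \times (k+d))\)-matrix formed by the rows \(0, \ldots, k-1\) and the columns \(0, \ldots, k+d-1\) of \(\pi_x(a)\). Then \(S_kS_k^*\) is a principal submatrix of the band matrix \(\pi_x(aa^*)\). Comparing moments, we obtain for \(\varepsilon > 0\)
\[ \lim_{k \to \infty} \frac1k \int \log\det(S_kS_k^* + \varepsilon) \dd\mu = \int \log(\lambda^2+\varepsilon) \dd\nu_a \ge 2\log\Det a. \]
By Fischer's inequality the integrals on the left are subadditive in \(k\), so the limit is an infimum. Letting \(\varepsilon \to 0\) for fixed \(k\) gives
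\begin{equation} \label{eq:fischer}
\log\Det a \le \frac{1}{2k} \int \log\det(S_kS_k^*) \dd\mu.
\end{equation}

Write \(S_k = (S'\ S'')\), where \(S''\) is triangular with diagonal entries \(a_d(T^jx)\), and set \(E = (S'')^{-1}S'\). The matrix \(W = \binom{1}{-E}\) maps initial values to the first \(k+d\) values of the solution. Since \(\det(1+EE^*) = \det(1+E^*E)\), we have
\[ \det(S_kS_k^*) = \det(W^*W) \prod_{j<k} |a_d(T^jx)|^2. \]
Hadamard's inequality in an Oseledets basis at \(x\) shows that
\[ \limsup_k \frac{1}{2k} \log\det(W^*W) \le \sum_j \lambda_j^+(x). \]
The normalized integrands in \eqref{eq:fischer} are uniformly bounded above. Birkhoff's theorem and Fatou's lemma finish the proof.
\end{proof}

\noindent For \(0 \le j \le d\) we set \(B_j = a_d \cdot {\wedge^j} C\). Only one row of \(C\) has denominators, so \(B_j\) has entries in \(\Z[\Z^2]\). Let \(\rho\) denote the spectral radius.

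\begin{lemma} \label{lem:periodic}
If \(a_d\) has no zero on the orbit of \(x \in X_m\), then
\[ D(x) = \max_{0 \le j \le d} \frac1L \log \rho\big(B_j^{(L)}(x)\big). \]
\end{lemma}

\begin{proof}
For \(d=0\) this is clear. Otherwise consider the first order operator which sends a \(\C^d\)-valued sequence \(\xi\) with \(\xi(j+L) = z\xi(j)\) to \(\xi(j+1) - C(T^jx)\xi(j)\). It is block cyclic and has determinant \(\pm\det(z - C^{(L)}(x))\). Eliminating the last \(d-1\) components shows that this is also the determinant of \(\pi_{x,z}(a_d)^{-1}\pi_{x,z}(a)\), up to sign. Thus
\begin{equation} \label{eq:floquet}
\det \pi_{x,z}(a) = \pm \det\big(z - C^{(L)}(x)\big) \prod_{j<L} a_d(T^jx).
\end{equation}
Now apply Jensen's formula.
\end{proof}

\subsection{The Nil case}
For \(w \in S^1\) let \(\beta_j(w)\) be the exponent from Theorem~\ref{thm:ajs} for the function \(B_j(w,\cdot)\) and the rotation by \(w^n\). Set \(\beta = \max_j \beta_j\). Then \(\beta\) is bounded above, and it is continuous at every \(w\) which is not a root of unity. For such \(w\) the rotation is ergodic, so for almost all \(w\)
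\[ \beta(w) = \int_{S^1} \Big( \log|a_d(w,y)| + \sum_j \lambda_j^+(w,y) \Big) \dd y. \]
Lemma~\ref{lem:upper} gives \(\int \beta \ge \log\Det a\). Moreover, \(\beta \ge \beta_0 \ge \log|g|\) everywhere by Jensen's formula.

We have \(Y_m = \Omega_m' \times S^1\), where \(\Omega'_m\) arises from \(\Omega_m\) by removing a fixed finite set which contains the zeros of \(g\). For \(w \in \Omega_m'\), Fatou's lemma and Lemma~\ref{lem:periodic} yield
\[ \beta_j(w) \le \int_{S^1} \frac1L \log\rho\big(B_j^{(L)}(w,y)\big) \dd y \le \int_{S^1} D(w,y) \dd y. \]
Therefore
\[ \int_{Y_m} D \dd\mu_m \ge \frac1m \sum_{w \in \Omega'_m} \big(\beta(w) - \log|g(w)|\big) + \frac1m \sum_{w \in \Omega'_m} \log|g(w)|. \]
The function in the first sum is nonnegative and continuous almost everywhere. Its truncations are Riemann integrable, so the first term has lower limit at least \(\int\beta - \Mah(g)\). The second term tends to \(\Mah(g)\) because our sequence is admissible. This proves Proposition~\ref{prop:single} in the Nil case.

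\subsection{The Sol case}
Approximating Lyapunov exponents by some periodic orbits is a familiar technique, see Kalinin \cite{Kal}. Here we need it for most points of \(X_m\).

Since \(T\) is ergodic, the \(\lambda_j\) are constant. Let \(j\) be the number of positive exponents and set \(B = B_j\). Almost everywhere, \(\frac1k\log\|B^{(k)}\|\) tends to
\[ \beta = \Mah(a_d) + \lambda_1 + \cdots + \lambda_j \ge \log\Det a. \]
There is \(\gamma > 0\) such that \(\|{\wedge^2} B^{(k)}\|\) has exponential growth rate at most \(2\beta - \gamma\). Indeed, if \(0<j<d\) we take \(\gamma = \lambda_j - \lambda_{j+1}\), and otherwise \(\wedge^2 B = 0\).

Fix \(0<\varepsilon<\min\{1,\gamma/16\}\). We call \(x \in X\) \emph{\((k,\varepsilon)\)-good} if
\begin{gather*}
\|B^{(k)}(x)\| \le e^{k(\beta+\varepsilon)}, \qquad \|B^{(2k)}(x)\| \ge e^{2k(\beta-\varepsilon)}, \\
\|{\wedge^2} B^{(k)}(x)\| \le e^{k(2\beta-\gamma+\varepsilon)}.
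\end{gather*}
The \(\mu\)-measure of the set of \((k,\varepsilon/2)\)-good points tends to one as \(k \to \infty\). The three norms are Lipschitz functions of \(x\) with constant at most \(e^{c_0k}\), where \(c_0\) depends only on \(B\) and \(T\). We fix an integer \(K\) with
\[ \tfrac{K}{2} \log\kappa > c_0 + 2|\beta| + \gamma + 2 \]
and set \(k = L/K\). As \(L = 2 \cdot i!\), this is an integer for large \(i\).

By \eqref{eq:fine}, moving a point by a distance \(O(1/m)\) changes the three norms by \(o(e^{-k(2|\beta|+\gamma+2)})\). So for large \(m\), a point of the grid \(X_m\) is \((k,\varepsilon)\)-good as soon as its grid square contains a \((k,\varepsilon/2)\)-good point. Hence the proportion of \((k,\varepsilon)\)-good points in \(X_m\) tends to one. Let \(E_m\) be the set of those \(x \in Y_m\) for which all of \(x, T^kx, \ldots, T^{(K-1)k}x\) are \((k,\varepsilon)\)-good. Since \(K\) is fixed, we have \(\mu_m(E_m) \to 1\).

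For \(x \in E_m\), the \(K\)-periodic sequence \(M_l = B^{(k)}(T^{lk}x)\) satisfies
\begin{gather*}
\|M_l\| \ge e^{k(\beta-3\varepsilon)}, \qquad \|M_{l+1}M_l\| \ge e^{-4k\varepsilon}\|M_{l+1}\|\|M_l\|, \\
\sigma_2(M_l) \le e^{k(7\varepsilon-\gamma)}\|M_l\|.
\end{gather*}
For large \(k\), Lemma~\ref{lem:avalanche} applies with \(\eta = e^{-4k\varepsilon}\). Applied to the powers of \(B^{(L)}(x)\), it gives \(\rho(B^{(L)}(x)) \ge 4^{-K}e^{L(\beta-7\varepsilon)}\). By Lemma~\ref{lem:periodic} we thus have \(D \ge \beta - 8\varepsilon\) on \(E_m\) for large \(m\).

On the rest of \(Y_m\) we use the term \(j=0\) of Lemma~\ref{lem:periodic}, which says that \(D\) is at least the orbit average of \(\log|a_d|\). For \(0<\delta<1\), the invariance of \(Y_m\) gives
\[ \int_{Y_m \setminus E_m} D \dd\mu_m \ge \mu_m(Y_m \setminus E_m) \log\delta - \int_{Y_m} \log^+\frac{\delta}{|a_d|} \dd\mu_m. \]
We let first \(m \to \infty\) and then \(\delta \to 0\). By Theorem~\ref{thm:dimitrov} the left hand side has nonnegative lower limit. As \(\varepsilon\) was arbitrarily small, the proof of Proposition~\ref{prop:single} is complete.

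\section{The case of a matrix} \label{sec:matrix}

\noindent Let \(A \in M(r,s;\Z H)\). The ring \(\Z H\) is a Noetherian domain and so has a skew field of fractions. Let \(n_A\) be the rank of \(A\) over this skew field. We diagonalize \(A\) and clear denominators. This gives square matrices \(U, U', V, V'\) over \(\Z H\) and nonzero elements \(a,a',a'' \in \Z H\) with
\[ UAV = \begin{pmatrix} a \cdot 1_{n_A} & 0 \\ 0 & 0 \end{pmatrix}, \qquad U'U = a' \cdot 1_r, \qquad VV' = a'' \cdot 1_s. \]
We let \(m\) run through the sequence attached to \(a\) in Section~\ref{sub:quotients}.

\begin{proposition} \label{prop:matrix}
We have \(\liminf_m \Det A_{N_m} \ge \Det A\).
\end{proposition}

\begin{proof}
Define \(Y_m\) and \(Z_m\) by the product \(c\) of the leading \(t\)-coefficients of \(a\), \(a'\) and \(a''\). By \eqref{eq:trace}, the measure \(\nu_{A_{N_m}}\) is the integral of the counting measures of the singular values of \(\pi_{x,z}(A)\), divided by \(L\). Let \(\nu_m^+\) be the part that comes from positive singular values at points \(x \in Y_m\). Let \(\theta_m\) be the corresponding measure for \(a\).

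By \eqref{eq:floquet}, the images of \(a\), \(a'\) and \(a''\) under \(\pi_{x,z}\) are invertible for almost all \((x,z) \in Y_m \times S^1\). The same then holds for \(U\) and \(V\), so \(\pi_{x,z}(A)\) has rank exactly \(n_AL\). Since \(\mu_m(Z_m) \to 0\), fact (F3) gives the weak limits
\[ \theta_m \to \nu_a \qquad \text{and} \qquad \nu_m^+ \to \nu^+ = \nu_A - (r-n_A)\delta_0. \]

Proposition~\ref{prop:single} says that \(\liminf_m \int\log\lambda \dd\theta_m \ge \int\log\lambda \dd\nu_a\). The right hand side is finite by (F4) and Lemma~\ref{lem:upper}. Using \eqref{eq:truncate} we conclude
\[ \limsup_m \int \log^+\frac\delta\lambda \dd\theta_m \le \int\log^+\frac\delta\lambda \dd\nu_a, \]
and this tends to zero with \(\delta\). The norms of \(\pi_{x,z}(U)\) and \(\pi_{x,z}(V)\) are uniformly bounded. Hence the singular values satisfy \(\sigma_j(\pi_{x,z}(UAV)) \le c_1\sigma_j(\pi_{x,z}(A))\) with a constant \(c_1\). It follows that
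\begin{equation} \label{eq:ui}
\lim_{\delta \to 0^+} \limsup_m \int\log^+\frac\delta\lambda \dd\nu_m^+ \le n_A \lim_{\delta \to 0^+} \limsup_m \int\log^+\frac{c_1\delta}{\lambda} \dd\theta_m = 0.
\end{equation}
In particular \(\nu^+\) has no atom at zero, so it is the restriction of \(\nu_A\) to \((0,\infty)\). From \eqref{eq:truncate} and \eqref{eq:ui} we obtain \(\int\log\lambda \dd\nu_m^+ \to \log\Det A\).

It remains to see that \(Z_m\) contributes a nonnegative amount to \(\log\Det A_{N_m}\). In the Sol case, \(Z_m\) is a finite Galois invariant set. So Lemma~\ref{lem:integral} applies to \(\bigoplus_{x \in Z_m}\pi_{x,z}(AA^*)\) with the variable \(z\). In the Nil case, \(Z_m\) is the product of a Galois invariant subset of \(\Omega_m\) with \(S^1\). We take the direct sum over this subset and apply the lemma with the variables \(y\) and \(z\).
\end{proof}

\section{The case of a virtually polycyclic group} \label{sec:virtual}

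\noindent The quotients \(H/N_m\) are still infinite. The last step is provided by a direct consequence of Dimitrov's theorem.

\begin{proposition} \label{prop:abelian}
Let \(\Z^n\) be a normal subgroup of finite index in a group \(\Gamma\) and let \(A \in M(r,s;\Z\Gamma)\). Then \(\liminf_{l \to \infty} \Det A_{l\Z^n} \ge \Det A\).
\end{proposition}

\begin{proof}
By (F2) we may assume \(\Gamma = \Z^n\). Let \(g\) be the lowest nonzero coefficient of the characteristic polynomial of \(AA^*\). Wherever \(g(\zeta) \ne 0\), the product of the positive eigenvalues of \(AA^*(\zeta)\) equals \(|g(\zeta)|\). In particular \(2\log\Det A = \Mah(g)\). By Theorem~\ref{thm:dimitrov}, the contribution of these points \(\zeta \in \Omega_l^n\) to \(2\log\Det A_{l\Z^n}\) tends to \(\Mah(g)\). The remaining points form a Galois invariant set, and their contribution is nonnegative by Lemma~\ref{lem:integral}.
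\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Given \(N \in F\) and \(\varepsilon > 0\), we have to find \(N' \subset N\) in \(F\) with \(\Det A_{N'} > \Det A - \varepsilon\). For virtually abelian \(G\), Proposition~\ref{prop:abelian} does this.

Otherwise \(G\) has Hirsch length three and contains a finite index subgroup \(\Z^2 \rtimes_\varphi \Z\). Passing to a power of \(\varphi\) and then to the normal core, we find a finite index normal subgroup \(H\) of the kind considered in Section~\ref{sec:single}. The groups \(N_m\) are characteristic in \(H\), hence normal in \(G\). By (F2) and Proposition~\ref{prop:matrix} there is \(m\) with \(N_m \subset N\) and \(\Det A_{N_m} > \Det A - \varepsilon\). Proposition~\ref{prop:abelian} for the virtually abelian group \(G/N_m\), with \(l\) a large multiple of \([G:N]\), now provides \(N'\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
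Enumerate the matrices over \(\Z G\) and the elements of \(F\). We choose \(N_i\) inside \(N_{i-1}\) and inside the first \(i\) elements of \(F\). By (F4), once \(N_i\) is small enough, each of the first \(i\) matrices satisfies \(\log\Det A_{N_i} \le \log\Det A + i^{-2}\). By Theorem~\ref{thm:positive} we can arrange in addition that the logarithmic determinant of their block sum drops by at most \(i^{-2}\). Then each of the \(i\) individual errors is at most \(1/i\). Rational matrices are covered by (F4) as before.
\end{proof}

\noindent To count periodic points we need the torsion counterpart of Proposition~\ref{prop:abelian}. Let \(\Gamma_0 \cong \Z^n\) and let \(M\) be a finitely generated \(\Z\Gamma_0\)-module. Let \(\Delta(M)\) be its first nonzero Alexander polynomial, which is the order of the \(\Z\Gamma_0\)-torsion submodule of \(M\). L\^e proves in \cite[Theorem~3]{Le14} that
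\begin{equation} \label{eq:le}
\limsup_\Gamma \frac{\log |\operatorname{Tor}_\Z(M \otimes_{\Z\Gamma_0} \Z[\Gamma_0/\Gamma])|}{[\Gamma_0:\Gamma]} = \Mah(\Delta(M)).
\end{equation}
Here \(\Gamma\) runs through finite index subgroups whose shortest nonzero vector tends to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
We have \(h(\alpha_f) = \log\Det f\) by Li and Thom \cite{LT}. By duality, \(P_N(f)\) is the order of the torsion subgroup of \(\Z(H/N)/\Z(H/N)f\). This is at most the product of the positive singular values of \(f_N\) \cite[Section~2]{Le18}. So (F4) shows that the upper limit is at most \(h(\alpha_f)\).

For the converse we write \(H = \langle w,y,t \rangle\) with \(w\) central and \(tyt^{-1} = wy\). We factor \(f = \Phi f'\), where \(\Phi\) is a product of cyclotomic polynomials in \(w\) and \(f'\) has no such factor. Then \(\Det\Phi = 1\). The determinant is multiplicative on injective operators, so \(\Det f' = \Det f\).

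In \(H_m = H/N_m\) the subgroup \(\Gamma_0 = \langle y^m,t^m \rangle \cong \Z^2\) is central of index \(m^3\). The algebra \(\C H_m\) is the direct sum of the algebras \(\C H/(w-\omega)\) for \(\omega \in \Omega_m\). Each summand is a domain in which \(f'\) is nonzero, and it is free of rank \(m^2\) over \(\C\Gamma_0\). So right multiplication with \(f'\) on it has a nonzero determinant \(g_\omega \in \C\Gamma_0\). We have
\[ \sum_{\omega \in \Omega_m} \Mah(g_\omega) = m^3\log\Det f'_{N_m} \qquad \text{and} \qquad \Mah(g_\omega) \le m^2\log\|f'\|_1. \]

The ideal \(I = \Z H_m\Phi\) is free over \(\Z\Gamma_0\). A basis is given by the elements \(e\,y^jt^k\), where \(0 \le j,k<m\) and \(e\) runs through a \(\Z\)-basis of the ideal generated by \(\Phi\) in \(\Z[w]/(w^m-1)\). Thus \(I/If'\) is a torsion module of order \(\prod_{\Phi(\omega) \ne 0} g_\omega\). Since \(If' = \Z H_mf\), it is a submodule of \(M = \Z H_m/\Z H_mf\). Hence its order divides \(\Delta(M)\) in \(\Z\Gamma_0\), and
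\[ \frac{\Mah(\Delta(M))}{m^3} \ge \log\Det f'_{N_m} - \frac{\deg\Phi}{m}\log\|f'\|_1. \]

Let \(N \in F\) and \(\varepsilon > 0\). By Proposition~\ref{prop:matrix}, the right hand side exceeds \(\log\Det f - \varepsilon\) for some multiple \(m\) of \([H:N]\). Every finite index subgroup \(\Gamma \le \Gamma_0\) is central in \(H_m\), so its preimage \(N'\) in \(H\) lies in \(F\). We have \(N' \subset N\) and
\[ M \otimes_{\Z\Gamma_0} \Z[\Gamma_0/\Gamma] = \Z(H/N')/\Z(H/N')f. \]
By \eqref{eq:le} we can choose \(\Gamma\) with \(\log P_{N'}(f) > [H:N'](\log\Det f - \varepsilon)\).
\end{proof}

\section{The counterexamples} \label{sec:negative}

\noindent Set \(\Lambda = 4 - u - u^{-1} - v - v^{-1}\), so that the element \eqref{eq:f} is \(f = 1 - 6t\Lambda\). Suppose that \(u\) and \(v\) freely generate a free subgroup of \(G\). By Kesten's theorem \cite{Kes} we have \(\Lambda \ge 4-2\sqrt3 > \frac12\) on \(\ell^2G\). Hence \(6t\Lambda\) has an inverse of norm less than \(\frac13\). It follows that \(f\) is invertible with \(\|f^{-1}\| < \frac12\), and so \(\Det f > 2\).

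As in \cite{Kam26}, which builds on work of Boschheidgen, we make \(f\) unipotent on most of the regular representation of a finite quotient. Our reason for unipotence is a different one. The element \(\Lambda\) vanishes in the trivial representation. In a typical representation of a very long product of finite groups, some factor acts trivially.

\begin{lemma} \label{lem:wreath}
For \(n\) in a finite set \(J\), let \(K_n\) be finite groups, let \(p_n\) be distinct primes and let \(I_n \subset \Z/p_n\) be intervals of \(s_n \ge 1\) elements. Let \(Q\) be a finite group containing \(B = \prod_{n \in J} K_n^{\Z/p_n}\). Suppose that conjugation by \(t \in Q\) shifts every factor \(K_n^{\Z/p_n}\) by one place, and that the \(n\)-th components of \(u,v \in B\) are supported in \(I_n\). Then over \(Q\) we have
\[ \log\Det f \le \log 49 \cdot \sum_{n \in J} \big(1 - |K_n|^{-s_n}\big)^{\lfloor p_n/s_n \rfloor}. \]
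\end{lemma}

\begin{proof}
By (F1) we may assume \(Q = \langle B,t \rangle\). Let \(e_{n,j}\) be the average over the normal subgroup \(K_n^{I_n+j}\) of \(B\). This is a central projection in \(\C B\) of trace \(|K_n|^{-s_n}\). The projection
\[ e = \prod_{n \in J} \Big( 1 - \prod_{j \in \Z/p_n} (1-e_{n,j}) \Big) \]
also commutes with \(t\), so it is central in \(\C Q\). There are \(\lfloor p_n/s_n \rfloor\) disjoint translates of \(I_n\), and the trace is multiplicative across disjoint sets of coordinates. So the trace of \(1-e\) is at most the sum in the statement.

Set \(\Lambda_j = t^j\Lambda t^{-j}\) and \(p = \prod_n p_n\). The assumption on the supports gives \(\Lambda_j\prod_n e_{n,j} = 0\). Let \(e' \le e\) be a minimal projection in the commutative algebra generated by the \(e_{n,j}\). For each \(n\) there is \(j_n\) with \(e' \le e_{n,j_n}\). By the Chinese remainder theorem there is \(1 \le j \le p\) with \(j \equiv j_n \bmod p_n\) for all \(n\), and then \(e'\Lambda_j = 0\). As every \(e'\) is central in \(\C B\), we conclude
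\[ e\,(t\Lambda)^p = e\,\Lambda_1\Lambda_2 \cdots \Lambda_p\,t^p = 0. \]
So \(f\) is unipotent on \(e\,\C Q\), and its singular values on this summand have product one. On the orthogonal summand they are at most \(\|f\|_1 \le 49\).
\end{proof}

\noindent Given infinite sequences \((K_n)\) and \((s_n)\), we can choose distinct primes \(p_n \ge s_n\) so large that
\begin{equation} \label{eq:primes}
\log 49 \cdot \sum_{n=1}^\infty \big(1 - |K_n|^{-s_n}\big)^{\lfloor p_n/s_n \rfloor} \le \log(1+\varepsilon).
\end{equation}
We write \(W_n = K_n^{\Z/p_n} \rtimes \Z/p_n\). The group in part~\eqref{item:all} is a diagonal product of such wreath products, a type of construction that goes back to B.\,H.~Neumann, see also \cite{BZ}. The point is to control \emph{all} of its finite quotients.

\begin{proof}[Proof of Theorem~\ref{thm:negative}\,\eqref{item:all}]
Let \(K_n = \PSL_3(\mathbb F_{l_n})\), where \(l_n\) is the \(n\)-th prime. These are pairwise nonisomorphic nonabelian simple groups. The perfect group \(S = \SL_3(\Z)\) embeds into \(\prod_n K_n\) and surjects onto every finite subproduct. Set \(s_n = 1\) and choose \(p_n\) as in \eqref{eq:primes}.

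We embed \(S\) into \(\prod_n W_n\) using the coordinate \(0\) of each factor. Let \(t \in \prod_n W_n\) be the simultaneous shift and set \(G = \langle S,t \rangle\). This group is finitely generated and residually finite. We choose \(u,v \in S\) that freely generate a free subgroup.

Let \(\psi \colon G \to Q\) be any surjection onto a finite group and let \(k\) be the order of \(\psi(t)\). The set \(I = \{n : p_n \mid k\}\) is finite. For \(g \in S\), let \(g_I \in \prod_n W_n\) be obtained from \(g\) by replacing all components outside \(I\) with the identity. In \(W_n\), the element \(t^k\) is trivial if \(n \in I\), and otherwise it moves the coordinate \(0\) to a different coordinate. So for \(g,h \in S\) we have
\[ [g,\,t^kht^{-k}] = [g,h]_I. \]
Thus \([g,h]_I\) lies in \(G\) and has the same image under \(\psi\) as \([g,h]\). Since \(S\) is perfect, it follows that \(g_I \in G\) and \(\psi(g_I) = \psi(g)\) for all \(g \in S\).

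The elements \(g_I\) and their conjugates under powers of \(t\) generate \(B_I = \prod_{n \in I} K_n^{\Z/p_n}\). A normal subgroup of a finite product of nonabelian simple groups is a subproduct. The kernel of \(\psi\) on \(B_I\) is moreover invariant under the shift. Hence \(\psi(B_I) = \prod_{n \in J} K_n^{\Z/p_n}\) for some \(J \subset I\), and \(\psi(t)\) acts on it by the shift. The elements \(\psi(u) = \psi(u_I)\) and \(\psi(v) = \psi(v_I)\) are supported at the coordinates \(0\). Lemma~\ref{lem:wreath} and \eqref{eq:primes} give \(\Det f_{\ker\psi} \le 1+\varepsilon\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}\,\eqref{item:free}]
In the free group \(G\), the words with exponent sum zero in \(t\) form the free group on \(u_j = t^jut^{-j}\) and \(v_j = t^jvt^{-j}\) for \(j \in \Z\). Let \(K_n\) be a finite quotient of the free group on those \(u_j, v_j\) with \(|j| \le n\), chosen so that all nontrivial reduced words of length at most \(n\) survive. Set \(s_n = 2n+1\) and choose \(p_n\) as in \eqref{eq:primes}.

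We define \(\psi_n \colon G \to W_n\) as follows. The generator \(t\) goes to the shift. The generator \(u\) goes to the function whose value at \(-j\) is the class of \(u_j\) for \(|j| \le n\) and which is trivial elsewhere. The image of \(v\) is defined in the same way. For \(|j| \le n\), the coordinates \(0\) of \(\psi_n(u_j)\) and \(\psi_n(v_j)\) are then the classes of \(u_j\) and \(v_j\). So each nontrivial word of exponent sum zero survives under \(\psi_n\) for large \(n\). Every other nontrivial word survives in \(\Z/p_n\) for large \(n\).

Hence \(N_i = \bigcap_{n \le i}\ker\psi_n\) is a residual chain. The group \(G/N_i\) embeds into \(\prod_{n \le i}W_n\). By (F1), Lemma~\ref{lem:wreath} and \eqref{eq:primes} we obtain \(\Det f_{N_i} \le 1+\varepsilon\).
\end{proof}

\end{document}
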